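\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\bs}{\setminus}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\title{Compactness and Critical Points for Singular Moser-Trudinger Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider positive critical points of the Moser-Trudinger functional on a closed surface with conical singularities of arbitrary angles. We prove that the energy of a blowing-up sequence converges to a quantized value, and always from above. We then compute the Leray-Schauder degree at every energy, the quantized ones included. If the genus is positive and the angles are at least $2\pi$, we obtain critical points of every energy. The main tool is a $\sup\times\inf$ inequality, which replaces the pointwise description of bubbles.
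\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain. By the results of Trudinger \cite{Tru} and Moser \cite{Mos}, the functional $\int_\Omega e^{u^2}dx$ is bounded on the set
$$
\Big\{u\in H^1_0(\Omega)\;:\;\int_\Omega|\nabla u|^2dx=\beta\Big\}
$$
exactly when $\beta\le4\pi$. In this range it has a maximum point (\cite{CC}, \cite{Flu}). On a surface with conical singularities of orders $\alpha_1,\ldots,\alpha_m>-1$, Troyanov \cite{Tro} found that the threshold becomes $4\pi(1+\ov\alpha)$, where $\ov\alpha=\min\{0,\alpha_1,\ldots,\alpha_m\}$. Extremals in the presence of singularities were obtained by Csat\'o and Roy \cite{CR} on planar domains, and by Iula and Mancini \cite{IM} on compact surfaces.

Above the threshold there are no maxima, and the question becomes whether there are critical points. In the regular case this problem goes back to Struwe \cite{Str}. Druet \cite{Dru} and Druet and Thizy \cite{DT} proved that blow-up occurs only at energies in $4\pi\mathbb N$. On the disk, Malchiodi and Martinazzi \cite{MM} and Mancini and Martinazzi \cite{ManM} discovered that the limit energy is approached from above. De Marchis, Malchiodi, Martinazzi and Thizy \cite{DMMT} extended this property to multiple bubbles, and used it to find positive critical points of every energy on smooth closed surfaces. We refer to \cite{MMT} for non-contractible domains.

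Much less is known for singular surfaces. Chen and Li \cite{ChLi} proved quantization and compactness when all the cone angles are smaller than $2\pi$, as a first step towards existence. Local maximizers slightly beyond the threshold are studied in \cite{OSM}. Angles larger than $2\pi$ bring a different difficulty. The limit Liouville equation may have non-radial solutions \cite{PT}, and several bubbles may collapse onto a conical point \cite{KL}. Hence the comparison with a radial profile, on which the energy expansions of \cite{DT} and \cite{DMMT} rest, is no longer available. In this work we treat all angles at once.

\medskip

Let $(\Sigma,g)$ be a smooth, closed, connected and oriented surface of area $1$, and let $G$ be the Green's function of $-\Delta_g$ with zero average. Given distinct points $p_1,\ldots,p_m\in\Sigma$ and orders $\alpha_i>-1$, we fix a weight
\begin{equation}\label{h}
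h=h^*\exp\Big(-4\pi\sum_{i=1}^m\alpha_iG(\cdot,p_i)\Big),\qquad 0<h^*\in C^1(\Sigma).
\end{equation}
Thus $h\approx d(\cdot,p_i)^{2\alpha_i}$ near $p_i$, and the metric $hg$ has a cone of angle $2\pi(1+\alpha_i)$ at $p_i$. We also fix a measurable function $V\not\equiv0$ with $0\le V\le C(1+h)$, and we set
$$
\|u\|_V^2:=\int_\Sigma\big(|\nabla u|^2+Vu^2\big)dv_g .
$$
For $V=h$ this is the $H^1$ norm of the singular metric. The positive critical points of $\int_\Sigma he^{u^2}dv_g$ under the constraint $\|u\|_V^2=\beta$ are the solutions of
\begin{equation}\label{P}
-\Delta_gu+Vu=\lambda hue^{u^2},\qquad u>0,\qquad\|u\|_V^2=\beta,
\end{equation}
where $\lambda>0$ is a Lagrange multiplier. We call $\beta$ the energy of $u$, and we define
$$
\Gamma:=\Big\{4\pi k+4\pi\sum_{i\in A}(1+\alpha_i)\;:\;k\in\mathbb N\cup\{0\},\;A\subseteq\{1,\ldots,m\}\Big\}\bs\{0\}.
$$

\begin{teo}\label{comp}
Let $u_n$ solve \eqref{P} with energies $\beta_n\to\beta\in(0,+\infty)$. If $\max_\Sigma u_n\to+\infty$, then
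$$
\beta\in\Gamma\qquad\mbox{and}\qquad\liminf_{n\to\infty}\,(\beta_n-\beta)\big(\max_\Sigma u_n\big)^4>0 .
$$
In particular, for every $\beta>0$ there is $\eps>0$ such that the solutions with energy in $[\beta-\eps,\beta]$ form a compact subset of $C^0(\Sigma)\cap H^1(\Sigma)$.
\end{teo}

For $\beta=4\pi(1+\ov\alpha)$ this shows that subcritical maximizers converge to an extremal function. It gives the counterpart, for the norm $\|\cdot\|_V$, of the existence of extremals proved in \cite{IM}.

Theorem \ref{comp} also allows us to count solutions. They are the fixed points of the map
\begin{equation}\label{T}
T(u):=\sqrt\beta\,\frac{\phi}{\|\phi\|_V},\qquad\phi:=(-\Delta_g+V)^{-1}\big(hue^{u^2}\big).
\end{equation}
For every $\beta>0$, the Leray-Schauder degree $d_\beta$ of $I-T$ on $\{u\in C^0(\Sigma):A^{-1}<u<A\}$ is therefore defined for large $A$, and independent of $A$. Let us expand
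\begin{equation}\label{gen}
(1-x)^{\chi(\Sigma)-m}\prod_{i=1}^m\big(1-x^{1+\alpha_i}\big)=\sum_{j\ge0}b_jx^{n_j},\qquad0=n_0<n_1<\ldots
\end{equation}

\begin{teo}\label{deg}
For every $\beta>0$ we have
$$
d_\beta=\sum_{j\,:\,4\pi n_j<\beta}b_j .
$$
In particular, \eqref{P} has a solution whenever this sum is not zero. Moreover, if $j\ge1$ and $b_j\neq0$, there is a blowing-up sequence of solutions with $\beta_n\to4\pi n_j$.
\end{teo}

The series \eqref{gen} was found by Chen and Lin \cite{CL} for the singular mean field equation
\begin{equation}\label{MF}
-\Delta_gw=\varrho\Big(\frac{he^w}{\int_\Sigma he^wdv_g}-1\Big),\qquad\int_\Sigma w\,dv_g=0,
\end{equation}
with $\varrho\notin2\Gamma$, and our proof uses their result. For $\varrho\in2\Gamma$ equation \eqref{MF} may have no solution, as happens on rectangular tori for $m=1$, $\alpha_1=2$, $h^*=1$ and $\varrho=8\pi$ (see \cite{LW}). By contrast, Theorem \ref{deg} holds at the resonant energies as well.

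The degree can vanish even on a torus with positive orders. Nevertheless we have the following existence result.

\begin{teo}\label{exist}
If $\Sigma$ has positive genus and $\alpha_1,\ldots,\alpha_m\ge0$, then \eqref{P} has a solution for every $\beta>0$.
\end{teo}

Unlike in the smooth case \cite{DMMT}, the assumption on the genus cannot be removed.

\begin{prop}\label{non}
Let $\Sigma$ be the round sphere, $m=1$ and $h^*=1$. If $\beta\notin\Gamma$ lies strictly between $4\pi$ and $4\pi(1+\alpha_1)$, and $V$ is a sufficiently small positive constant, then \eqref{P} has no solution.
\end{prop}

The blow-up analysis depends on an a priori estimate, which plays for \eqref{P} the role of the $\sup+\inf$ inequality of Brezis, Li and Shafrir \cite{BLS}.

\begin{teo}\label{si}
For every $b>0$ there is $C$ with the following property. If $u$ solves \eqref{P} with $\beta\le b$, and $B$ is a geodesic ball with $\sup_Bu\ge C$, then
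$$
\sup_Bu\cdot\inf_{2B}u+\log\Big(\lambda\int_Bh\,dv_g\Big)\le C\log^2\big(\sup_Bu\big).
$$
\end{teo}

We prove it by integrating a Pohozaev identity over all scales. It shows that the energy is carried by finitely many small disks, on each of which $u$ is almost constant. We never need to know how many bubbles such a disk contains. Indeed, up to negligible errors, the Cauchy-Schwarz inequality and the Pohozaev identity give
$$
\lambda\int hu^2e^{u^2}\;>\;\frac{\big(\lambda\int hue^{u^2}\big)^2}{\lambda\int he^{u^2}}\;=\;4\pi(1+\alpha),
$$
where $\alpha$ is the order of the conical point in the disk, or $0$ if there is none. The gap is a variance, and it accounts for the fourth power in Theorem \ref{comp}, which was first seen for radial solutions in \cite{ManM}.

The link between \eqref{P} and \eqref{MF} is already central in \cite{DMMT} and \cite{MMT}, where the exponent $2$ is deformed to $1$. For the degree we keep the exponent fixed and let $V$ tend to $0$. We do not treat sign-changing solutions, surfaces with boundary, or the Adimurthi-Druet term considered in \cite{IM}.

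\medskip

The plan of the paper is the following. Section \ref{s2} collects the basic estimates. Theorem \ref{si} is proved in Section \ref{s3}, and Theorem \ref{comp} in Section \ref{s4}. Section \ref{s5} contains the proofs of Theorem \ref{deg} and Proposition \ref{non}. In Section \ref{s6} we obtain Theorem \ref{exist} by a min-max argument. The Pohozaev identity is proved in the Appendix.

\section{Critical Points on Compact Surfaces: Notations and Preliminaries}\label{s2}

We write $B_r(x)$ for geodesic balls, $\av f_A$ for the average of $f$ on $A$, $\ov f:=\av f_\Sigma$, and $H:=h\,dv_g$. Adding a point of order $0$ if necessary, we assume $P:=\{p_1,\ldots,p_m\}\ne\emptyset$.

We fix a finite atlas of isothermal charts and $r_0>0$, so that for each $y\in\Sigma$ the coordinate disk $D_{r_0}(y)$ lies well inside one of the charts. Coordinate disks and geodesic balls of the same center and radius are uniformly comparable. We may assume that each chart either contains one singular point $z_0$, of order $\alpha$, or has positive distance from $P$. Accordingly,
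$$
H=|z-z_0|^{2\alpha}K(z)\,dz\qquad\mbox{or}\qquad H=K(z)\,dz,
$$
with $\log K$ Lipschitz. We set $a(y):=|y-z_0|$ in the first case and $a(y):=+\infty$ in the second, and
$$
\theta(y,R):=1+\alpha\quad\mbox{if }R\ge a(y),\qquad\theta(y,R):=1\quad\mbox{if }R<a(y).
$$
A direct computation gives, for $R\le R'\le r_0$,
\begin{equation}\label{H1}
\log\frac{H(D_{R'}(y))}{H(D_R(y))}=\int_R^{R'}2\theta(y,r)\frac{dr}r+O(1).
\end{equation}
In particular $H$ is doubling. Moreover, if $\delta\in(0,\frac12)$ is small, then for all balls $B=B_r(x)$ with $r\le\diam\Sigma$ and all $\sigma\in(0,1)$,
\begin{equation}\label{H2}
H(B_{\sigma r}(x))\le C\sigma^\delta H(B),\quad\av{h^{1+\delta}}_B\le C\av h_B^{1+\delta},\quad\av{\log h}_B\ge\log\av h_B-C.
\end{equation}
The same estimates hold for coordinate disks.

For later use we allow $V$ and the exponent to vary. Fix $b>0$. We call $u>0$ an \emph{admissible solution} if
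\begin{equation}\label{Pq}
-\Delta_gu+Vu=\lambda h\,\tau(u)e^{u^q},\qquad\tau(u):=\frac q2u^{q-1},
\end{equation}
for some $\lambda>0$ and $q\in[\frac32,2]$, and
\begin{equation}\label{adm}
\|u\|_V^2\le b,\qquad0<\int_\Sigma Vdv_g\le b,\qquad0\le V\le b(1+h)\int_\Sigma Vdv_g .
\end{equation}
By Trudinger's embedding and elliptic regularity, weak solutions belong to $W^{2,s}(\Sigma)$ for some $s>1$. Nonnegative nontrivial ones are continuous and strictly positive. In this section and the next, $u$ is an admissible solution, and the constants $C,c,\delta>0$ depend only on $\Sigma,g,h$ and $b$.

We associate with $u$ three measures and one number:
$$
\nu:=\lambda e^{u^q}H,\qquad\mu:=\tau(u)\nu,\qquad E:=u\mu,\qquad M:=\mu(\Sigma)=\int_\Sigma Vu\,dv_g .
$$
Then $E(\Sigma)=\|u\|_V^2$. Writing $Gf$ for the Green potential of $f$, we have
\begin{equation}\label{green}
u=\ov u+G\mu-G(Vu).
\end{equation}

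\begin{lemma}\label{basic}
We have $\lambda+M+\nu(\Sigma)\le C$, $\;M\min_\Sigma u\le b$, and $\|u\|_s\le C_s\min_\Sigma u$ for all $s<\infty$. Moreover, decreasing $\delta$ if necessary,
\begin{equation}\label{pot}
\int_{B_r(x)}Vu\,dv_g\le CMr^\delta,\qquad|G(Vu)|\le CM,\qquad|\nabla G(Vu)|\le CM\,d(\cdot,P)^{\delta-1}.
\end{equation}
\end{lemma}
\begin{proof}
The function $\log u$ satisfies
$$
-\Delta_g\log u=|\nabla\log u|^2+\lambda h\frac{\tau(u)e^{u^q}}u-V .
$$
Since $\tau(u)e^{u^q}\ge\frac34u$, integration gives $\lambda\le C$ and $\|\nabla\log u\|_2^2\le b$. Trudinger's embedding then yields $\|u\|_s\le C_s\exp(\ov{\log u})$. As $G$ is bounded from below and $V$ is bounded in $L^{1+\delta}$, Green's formula gives $\log u\ge\ov{\log u}-C$. Hence $\|u\|_s\le C_s\min u$, and in particular $M\le C\min u$. Since $M\min u\le E(\Sigma)\le b$, we get $M\le C$. Splitting $\Sigma$ into $\{u\le1\}$ and $\{u>1\}$ we obtain $\nu(\Sigma)\le C$.

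Finally $\min u\int V\le M$, so that $Vu\le bM(1+h)\,u/\min u$. Here $u/\min u$ is bounded in every $L^s$, and $1+h\le Cd(\cdot,P)^{2\ov\alpha}$ with $2\ov\alpha>-2$. Now \eqref{pot} follows from H\"older's inequality and the bounds $|G|\le C(1+|\log d|)$, $|\nabla G|\le C/d$.
\end{proof}

Let $D_R=D_R(y)$ with $R\le r_0$, and let $\ov u(R)$ be the mean of $u$ on $\partial D_R$. Then
\begin{equation}\label{mean}
u(y)-\ov u(R)=\frac1{2\pi}\int_0^R\mu(D_r)\frac{dr}r+O(MR^\delta).
\end{equation}
The error term comes from $Vu$ and is nonpositive.

The following Pohozaev-type identity involves only the measures $\mu$ and $\nu$. Its proof is in the Appendix.

\begin{lemma}\label{poho}
Let $S\ge4$ and $SR\le r_0$, and assume $a(y)\notin(R,SR)$. Then
\begin{multline*}
\big|\mu(D_R)^2-4\pi\theta(y,R)\,\nu(D_R)\big|\\
\le C\Big[\nu(D_{2R}\bs D_R)+\mu(D_{2R})\,\mu(D_{SR}\bs D_R)+\big(S^{-1}+R^\delta\big)\big(M^2+\nu(\Sigma)\big)\Big].
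\end{multline*}
\end{lemma}

\section{A Brezis-Li-Shafrir type estimate}\label{s3}

Theorem \ref{si} is the case $q=2$, $\gamma=\sup_Bu$ of the next result.

\begin{prop}\label{SI}
There is $C$ such that, for every ball $B=B_r(x)$ with $r\le\diam\Sigma$ and every $\gamma$ with $C\le\gamma\le\sup_Bu$,
\begin{equation}\label{eSI}
\tau(\gamma)\inf_{2B}u+\log\big(\lambda H(B)\big)\le C\log^2\gamma .
\end{equation}
\end{prop}
\begin{proof}
We have $\lambda H(B)\le C_1$. Up to changing $C$, \eqref{eSI} is equivalent to
$$
\inf_{2B}u\le\frac{C\log^2\gamma+\log\big(C_1/(\lambda H(B))\big)}{\tau(\gamma)} .
$$
The right-hand side is decreasing for $\gamma\ge e^4$. So it suffices to prove \eqref{eSI} for one value $\gamma\ge\sup_Bu$, which we may assume large.

\medskip\noindent\emph{Step 1: choice of a center.}
Let $y$ maximize $u\,\omega$ on $\ov{2B}$, where $\omega:=\min\{r,2r-d(x,\cdot)\}$, and set $\gamma:=u(y)$. Then $\gamma\ge\sup_Bu$ and $\omega(y)\ge r/\gamma$. Since $\omega$ is $1$-Lipschitz, on the ball of center $y$ and radius $\gamma^{-4}\omega(y)$ we have
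$$
u\le\hat\gamma:=\gamma+2\gamma^{-3}.
$$
Put $S:=\gamma^{12/\delta}$, $r_1:=r/S$ and $\hat\tau:=\tau(\hat\gamma)$. All disks below are centered at $y$. The disk $D_{r_1}$ is contained in the ball just considered, and hence in $2B$. Therefore
\begin{equation}\label{mn}
\mu\le\hat\tau\,\nu\quad\mbox{on }D_{r_1},\qquad\hat\tau\hat\gamma\le\hat\gamma^q\le\gamma^q+1 .
\end{equation}
By doubling, $\log H(B)\le\log H(D_{r_1})+C\log\gamma$. Thus it is enough to show that
\begin{equation}\label{goal}
\hat\tau\,\ov u(r_1)+\log\big(\lambda H(D_{r_1})\big)\le C\log^2\gamma .
\end{equation}

If $\lambda H(D_{r_1})e^{\gamma^q}\le\gamma^{-3}$, this follows from \eqref{mn}. Otherwise we define $r_2<r_1$ by
\begin{equation}\label{r2}
\lambda H(D_{r_2})e^{\gamma^q}=\gamma^{-3}.
\end{equation}
By \eqref{H2}, $\log(1/r_2)\le C\gamma^2$. By \eqref{mean}, \eqref{H2} and \eqref{r2}, we have $\ov u(R)\ge\gamma-C\gamma^{-2}$ for all $R\le r_2$. Jensen's inequality and the last estimate in \eqref{H2} then give $\nu(D_{r_2})\ge c\gamma^{-3}$. The set $\{u\le1\}$ contributes at most $e\lambda H(D_{r_2})$ to this mass, so also $\mu(D_{r_2})\ge c\gamma^{-3}$. Writing $\mu_R:=\mu(D_R)$ and $\nu_R:=\nu(D_R)$, we have proved
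\begin{equation}\label{range}
c\gamma^{-3}\le\mu_R,\,\nu_R\le C\qquad\mbox{for }r_2\le R\le r_1 .
\end{equation}

\medskip\noindent\emph{Step 2: a lower bound for the flux.}
We call $R\in[r_2,r_1]$ \emph{good} if $SR\le r_1$ and $a(y)\notin(R,SR)$. The other radii form a set of $dR/R$-measure at most $2\log S$. For good $R$ we set
$$
\kappa(R):=\log\frac{\mu_{SR}}{\mu_R}+\log\frac{\nu_{SR}}{\nu_R}\ge0 .
$$
We claim that
\begin{equation}\label{flux}
\hat\tau\mu_R\ge4\pi\theta(y,R)-C\kappa(R)-C\gamma^{-9}.
\end{equation}
This is trivial if $\kappa(R)\ge1$. If $\kappa=\kappa(R)<1$, Lemma \ref{poho} and \eqref{range} give
$$
(1+C\kappa)\,\mu_R^2\ge\big(4\pi\theta(y,R)-C\kappa-C\gamma^{-9}\big)\nu_R ,
$$
because $S^{-1}+R^\delta\le C\gamma^{-12}$. Since $\nu_R\ge\mu_R/\hat\tau$, the claim follows.

\medskip\noindent\emph{Step 3: integration over the scales.}
The integral of $\kappa$ telescopes. Hence, by \eqref{range},
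$$
\int_{\{R\ \mathrm{good}\}}\kappa(R)\frac{dR}R\le\log S\cdot\log\frac{\mu_{r_1}\nu_{r_1}}{\mu_{r_2}\nu_{r_2}}\le C\log^2\gamma .
$$
We use \eqref{flux} for good radii and $\mu_R\ge0$ for the others. Recalling \eqref{H1} and $\log(1/r_2)\le C\gamma^2$, we find
$$
\frac{\hat\tau}{2\pi}\int_{r_2}^{r_1}\mu_R\frac{dR}R\ge\log\frac{H(D_{r_1})}{H(D_{r_2})}-C\log^2\gamma .
$$
Since $\hat\tau r_1^\delta\le C$, formulas \eqref{mean} and \eqref{r2} now yield
$$
\hat\tau\gamma-\hat\tau\,\ov u(r_1)\ge\log\big(\lambda H(D_{r_1})\big)+\gamma^q-C\log^2\gamma .
$$
Together with \eqref{mn}, this proves \eqref{goal}.
\end{proof}

\section{Blow-up Analysis for Arbitrary Energies}\label{s4}

In this section $q=2$, so that $\mu=u\nu$ and $E=u^2\nu$. We will prove a form of Theorem \ref{comp} in which the potential is allowed to degenerate.

\begin{prop}\label{main}
Let $u_n$ be admissible solutions with $q=2$, potentials $V_n$ and energies $\beta_n\to\beta$. If $\osc_\Sigma u_n^2\to+\infty$, then $\beta\in\Gamma$. If in addition $\liminf_n\osc_\Sigma u_n>0$, then
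$$
\liminf_{n\to\infty}\,(\beta_n-\beta)\big(\max_\Sigma u_n\big)^4>0 .
$$
\end{prop}

We start with an oscillation estimate. Its second part is an argument of Brezis and Merle \cite{BM}, applied to $u^2$. We denote $\ell(x,r):=\inf_{B_r(x)}u$.

\begin{lemma}\label{osc}
There are $\eps_0,C>0$ such that every admissible solution satisfies the following.
\begin{itemize}
\item[$(i)$] If $r\le R\le2\diam\Sigma$ and $d(x,x')\le2R$, then
$$
\ell(x,r)^2\le\ell(x',R)^2+C\Big(1+\log\frac Rr\Big).
$$
\item[$(ii)$] If $r\le r_0$ and $E(B_r(x))\le\eps_0$, then $u(x)^2\le\ell(x,r)^2+C$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $w:=u^2$. Then $-\Delta_gw=2E-2N$, where $N:=(|\nabla u|^2+Vu^2)dv_g$. Both measures are positive and have mass at most $b$. The average of $G(\cdot,y)$ on a ball or a disk of center $x$ and radius $r$ equals $-\frac1{2\pi}\log(r+d(x,y))+O(1)$. So the averages of $w$ on two such sets, with radii $r\le R$ and centers at distance $O(R)$, differ by at most $C(1+\log\frac Rr)$.

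Let $y\in B_r(x)$, $r':=\min\{r,r_0\}$ and $D:=D_{r'}(y)$. By \eqref{mean} and Lemma \ref{basic},
$$
u(y)\ge\av u_D-CMr'^{\,\delta},\qquad Mr'^{\,\delta}\av u_D\le CM\|u\|_{2/\delta}\le C .
$$
Thus $u(y)^2\ge\av u_D^2-C\ge\av w_D-C$, by Poincar\'e's inequality. It follows that
\begin{equation}\label{low}
\av w_{B_r(x)}-C\le\ell(x,r)^2\le\av w_{B_r(x)},
\end{equation}
and $(i)$ is proved.

For $(ii)$, set $B:=B_r(x)$, $B':=B_{r/2}(x)$ and $w_0:=\av w_B$. Green's formula gives
\begin{equation}\label{up}
w(x')\le w_0+C+\frac1\pi\int_B\log\frac{2r}{d(x',y)}\,dE(y)\qquad\forall\,x'\in B'.
\end{equation}
By Jensen's inequality, $\av{e^{\pi(w-w_0)/\eps_0}}_{B'}\le C$. By \eqref{low},
$$
\lambda(1+w_0)e^{w_0}H(B)\le C(\nu+E)(B)\le C .
$$
Hence the density of $E$ on $B'$ is at most $Ch\,e^{2(w-w_0)^+}/H(B)$. If $\eps_0$ is small, H\"older's inequality and \eqref{H2} show that the integral in \eqref{up} is bounded for $x'=x$. We conclude by \eqref{low}.
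\end{proof}

From now on $u_n$ is as in Proposition \ref{main}. We omit the index $n$ and pass to subsequences freely. Constants may depend on the sequence, but not on $n$. Note that $\max u\to+\infty$.

We first consider the case in which $u$ is almost constant. Here we can argue as Bartolucci and Tarantello \cite{BT} do for \eqref{MF}.

\begin{lemma}\label{flat}
If $\osc_\Sigma u\to0$, then $\beta\in\Gamma$.
\end{lemma}
\begin{proof}
Let $\gamma:=\min u\to+\infty$. The measures $E$, $\gamma\mu$ and $\gamma^2\nu$ have the same weak limit $\sigma$, of mass $\beta$. Fix $x\in\Sigma$, and let $\theta(x):=1+\alpha_i$ if $x=p_i$ and $\theta(x):=1$ otherwise. We apply Lemma \ref{poho} with center $x$ and multiply by $\gamma^2$. Letting first $n\to\infty$, then $R\to0$, and finally $S\to\infty$, we obtain
$$
\sigma(\{x\})^2=4\pi\theta(x)\,\sigma(\{x\}).
$$
So the set $Z$ of atoms of $\sigma$ is finite, and each $x\in Z$ has mass $4\pi\theta(x)$.

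By Lemma \ref{osc}, $u^2-\gamma^2$ is bounded on compact subsets of $\Sigma\bs Z$. In particular $Z\neq\emptyset$. If $\lambda\gamma^2e^{\gamma^2}\to0$, it also follows that $\sigma(\Sigma\bs Z)=0$, whence $\beta\in\Gamma$.

Assume instead $\lambda\gamma^2e^{\gamma^2}\ge c$, and take $x\in Z$. By \eqref{green} and \eqref{pot},
$$
u^2-\gamma^2\ge2\gamma(u-\ov u)\ge2G(\gamma\mu)-C .
$$
The lower limit of the right-hand side is at least $2G\sigma-C\ge-4\theta(x)\log d(\cdot,x)-C$. Hence, near $x$, the lower limit of the density of $E$ is at least $c\,d(\cdot,x)^{-2-2\theta(x)}$. This function is not integrable, which contradicts Fatou's lemma.
\end{proof}

In the rest of the section we assume
\begin{equation}\label{nonflat}
\osc_\Sigma u\ge c>0 .
\end{equation}
We measure concentration by the positive $1$-Lipschitz function
$$
\rho(x):=\sup\{r\le r_0\;:\;E(B_r(x))\le\eps_0\}.
$$

\begin{lemma}\label{balls}
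There is a finite nonempty family of balls $B_i=B_{\rho_i}(x_i)$, $i\in I$, with $\rho_i\to0$ and $E(B_i)=\eps_0$, such that $\gamma_i:=\inf_{B_i}u\to+\infty$ and
\begin{gather}
\rho(x)\ge c\min_{i\in I}d(x,x_i)\qquad\forall\,x\in\Sigma,\label{b1}\\
u^2\le\gamma_i^2+C\quad\mbox{on }B_i,\qquad c\le\lambda H(B_i)\gamma_i^2e^{\gamma_i^2}\le C,\label{b2}\\
c\gamma_i\le\log(1/\rho_i)\le C\gamma_i^2.\label{b3}
\end{gather}
\end{lemma}
\begin{proof}
Call $x$ \emph{minimal} if $\rho(x)<r_0$ and $\rho\ge\rho(x)/2$ on $B_{4\rho(x)}(x)$. Choose a maximal disjoint family of balls $B_i=B_{\rho_i}(x_i)$, with $x_i$ minimal and $\rho_i=\rho(x_i)$. It has at most $b/\eps_0$ elements.

Let $\rho(x)<r_0$. By moving repeatedly to points where $\rho$ is less than halved in value, that is, smaller than half its previous value, we reach a minimal point $x'$ with $d(x,x')\le8\rho(x)$ and $\rho(x')\le\rho(x)$. The ball $B_{\rho(x')}(x')$ meets some $B_i$, and the minimality of $x_i$ gives $\rho_i\le2\rho(x')$. Thus $d(x,x_i)+\rho_i\le13\rho(x)$.

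We may assume that each $\rho_i$ either tends to $0$ or stays away from $0$. Let $I$ be the set of indices of the first kind. If $I$ were empty, then $\rho\ge c$ and $\osc u^2\le C$ by Lemma \ref{osc}. So $I\ne\emptyset$ and \eqref{b1} holds.

Since $\rho\ge\rho_i/2$ on $B_i$, Lemma \ref{osc} gives the first part of \eqref{b2}. The identity $E(B_i)=\eps_0$ then gives $\gamma_i\to+\infty$ and the second part. The upper bound in \eqref{b3} follows from \eqref{H2}.

For the lower bound, set $\ell:=\min u$ and $\gamma:=\max u$. By Lemma \ref{osc},
$$
\gamma_i^2-\ell^2\le C\log(1/\rho_i).
$$
This is enough if $\ell\le\gamma_i/2$. Otherwise $\ell\to+\infty$. Then \eqref{b2} and Proposition \ref{SI}, applied to the whole surface, give
$$
\gamma_i^2\ge-\log\lambda-C\log\gamma_i\ge\gamma\ell-C\log^2\gamma .
$$
By \eqref{nonflat}, we get $\gamma_i^2-\ell^2\ge\ell(\gamma-\ell)-C\log^2\gamma\ge c\gamma$.
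\end{proof}

We now group these balls. Set $L_i:=\log^3\gamma_i$. By the pigeonhole principle there is $R_i\in[\rho_ie^{2L_i},\rho_ie^{CL_i}]$ such that
\begin{equation}\label{gap}
\big\{R_ie^{-2L_i}\le d(\cdot,x_i)\le R_ie^{2L_i}\big\}\ \mbox{ contains no point of }\ P\cup\{x_l\}_{l\in I}.
\end{equation}
By \eqref{b3}, $R_ie^{2L_i}\le e^{-c\gamma_i}$. We go through $I$ in order of decreasing $R_i$, and we keep $i$ unless $x_i\in B_{R_j}(x_j)$ for an index $j$ already kept. Let $J$ be the set of kept indices. By \eqref{gap}, the disks
$$
U_j:=D_{R_j}(x_j),\qquad j\in J,
$$
are pairwise disjoint, and every $x_i$ lies within distance $R_je^{-2L_j}$ of some $x_j$ with $j\in J$. We also define
$$
S_j:=e^{L_j},\qquad U_j':=D_{S_jR_j}(x_j),\qquad\theta_j:=\theta(x_j,R_j),
$$
and we may assume that $J$ and the numbers $\theta_j$ do not depend on $n$. Each singular point lies in at most one disk $U_j$, so that
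\begin{equation}\label{inG}
4\pi\sum_{j\in J}\theta_j\in\Gamma .
\end{equation}

\begin{lemma}\label{height}
For $j\in J$ we have $u\ge\gamma_j-o(1)$ on $B_{R_je^{2L_j}}(x_j)$, and $u\le\gamma_j+o(1)$ on $U_j$.
\end{lemma}
\begin{proof}
Lemma \ref{osc}$\,(i)$ gives $u^2\ge\gamma_j^2-CL_j$ on the first set. For the upper bound, take $B:=B_{CR_j}(x_j)\supset U_j$ and $\gamma:=\sup_Bu\ge\gamma_j$. By Proposition \ref{SI} and \eqref{b2},
$$
\gamma\big(\gamma_j-o(1)\big)\le-\log\big(\lambda H(B_j)\big)+C\log^2\gamma\le\gamma_j^2+C\log^2\gamma .
$$
Hence $\gamma\le\gamma_j+o(1)$.
\end{proof}

\begin{lemma}\label{neck}
We have $E\big(\Sigma\bs\bigcup_{j\in J}U_j\big)\to0$. Moreover $E(U_j'\bs U_j)\le e^{-cL_j}$ for every $j\in J$.
\end{lemma}
\begin{proof}
For $j\in J$ and $R_j/C\le r\le\diam\Sigma$, define
$$
A_j(r):=\Big\{x\;:\;\frac r2\le d(x,x_j)\le r,\ \ \min_{i\in I}d(x,x_i)\ge\frac r4\Big\},\qquad\ell_r:=\ell(x_j,2r)\le\gamma_j .
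$$
By \eqref{b1} and Lemma \ref{osc}, $u^2\le\ell_r^2+C$ on $A_j(r)$. Proposition \ref{SI}, with $B=B_r(x_j)$ and $\gamma=\gamma_j$, gives
\begin{equation}\label{EA}
E(A_j(r))\le C\lambda H(B)(1+\ell_r^2)e^{\ell_r^2}\le\exp\big(-\ell_r(\gamma_j-\ell_r)+C\log^2\gamma_j\big).
\end{equation}
By \eqref{b2}, we have $u(x_j)\le\gamma_j+C/\gamma_j$ and $\mu(B_j)\ge c/\gamma_j$. Applying \eqref{mean} at a radius comparable to $R_j$, we deduce
$$
\gamma_j-\ell_r\ge cL_j/\gamma_j .
$$
There are two possibilities.
\begin{itemize}
\item If $\ell_r\ge\gamma_j^{-1/2}$, then $\ell_r(\gamma_j-\ell_r)\ge\frac{\gamma_j}2\min\{\ell_r,\gamma_j-\ell_r\}\ge cL_j$. So \eqref{EA} gives $E(A_j(r))\le e^{-cL_j}$.
\item If $\ell_r<\gamma_j^{-1/2}$, then $A_j(r)\subset\{u\le C\}$ and $\min u<\gamma_j^{-1/2}$. By Lemma \ref{basic}, the whole set $\{u\le C\}$ has energy at most $C\int hu^2dv_g\le C/\gamma_j$.
\end{itemize}
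Consider the radii $r=2^{-l}\diam\Sigma$. By \eqref{b3}, there are $O(\gamma_j^2)$ of them for each $j$. The corresponding sets $A_j(r)$ cover $\Sigma\bs\bigcup U_j$: given $x$, it suffices to take $j\in J$ with $x_j$ closest to $x$. This proves the first claim.

By \eqref{gap}, the set $U_j'\bs U_j$ is covered by $O(L_j)$ of the sets $A_j(r)$. By Lemma \ref{height}, all of these fall under the first possibility, and the second claim follows.
\end{proof}

\begin{lemma}\label{disk}
For $j\in J$ we have $\;4\pi\theta_j+c\gamma_j^{-4}\le E(U_j)\le4\pi\theta_j+o(1)$.
\end{lemma}
\begin{proof}
By \eqref{gap}, Lemma \ref{poho} applies with $y=x_j$, $R=R_j$ and $S=S_j$. On $U_j'$ we have $u\ge1$, and hence $\nu\le\mu\le E$. By Lemma \ref{neck}, the error term is $O(e^{-cL_j})$. Moreover $c\gamma_j^{-2}\le\nu(U_j)\le C\gamma_j^{-2}$, by \eqref{b2} and Lemma \ref{height}. Setting $\xi:=\mu(U_j)/\nu(U_j)$, we obtain
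\begin{equation}\label{var}
E(U_j)=\frac{\mu(U_j)^2}{\nu(U_j)}+\int_{U_j}(u-\xi)^2d\nu=4\pi\theta_j+o(\gamma_j^{-4})+\int_{U_j}(u-\xi)^2d\nu .
\end{equation}
By Lemma \ref{height}, the last integral tends to $0$.

To bound it from below, we use disks centered at $x_j$. Choose $r$ comparable to $\rho_j$ such that $B_j\subset D_r$ and the annulus $A:=D_{2r}\bs D_r$ has distance at least $cr$ from $P$. On $A$ we have $h\ge cr^{-2}H(B_j)$ and, by Lemma \ref{osc}, $u^2\ge\gamma_j^2-C$. So \eqref{b2} gives
$$
d\nu\ge c\gamma_j^{-2}r^{-2}dz\qquad\mbox{on }A .
$$
Take $\eta\in C_0^\infty(D_{2r})$ with $0\le\eta\le1$, $\eta\equiv1$ on $D_r$ and $|\Delta\eta|\le Cr^{-2}$. Testing the equation with $\eta$, we find
$$
\frac c{\gamma_j}\le\int\eta\,d\mu=\int\eta Vu\,dv_g-\int_A(u-\xi)\Delta\eta\,dz\le Cr^\delta+C\gamma_j\Big(\int_A(u-\xi)^2d\nu\Big)^{1/2}.
$$
Since $r^\delta=o(1/\gamma_j)$ by \eqref{b3}, the last integral in \eqref{var} is at least $c\gamma_j^{-4}$.
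\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Every subsequence has a further subsequence to which either Lemma \ref{flat} or \eqref{nonflat} applies. In the second case, Lemmas \ref{neck} and \ref{disk} give $\beta=4\pi\sum_J\theta_j$, which belongs to $\Gamma$ by \eqref{inG}. They also give
$$
\beta_n\ge\sum_{j\in J}E(U_j)\ge\beta+c\big(\max_\Sigma u_n\big)^{-4}. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
The solutions $u_n$ are admissible for a suitable $b$, and $(\min u_n)^2\int V\le\beta_n$. So $\max u_n\to+\infty$ implies $\osc u_n\to+\infty$, and Proposition \ref{main} applies.

Given $\beta>0$, choose $\eps<\beta$ with $[\beta-\eps,\beta)\cap\Gamma=\emptyset$. By the first part, the solutions with energy in $[\beta-\eps,\beta]$ are uniformly bounded. Since $\lambda\le C$, they are bounded in $W^{2,s}(\Sigma)$ for some $s>1$, hence precompact in $C^0\cap H^1$. Their limits have positive energy, so they are again positive solutions.
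\end{proof}

\section{Small Potentials and the Degree Formula}\label{s5}

We will use the following result, in which $\Gamma$, $b_j$ and $n_j$ are as in the Introduction.

\begin{teo}[Chen and Lin \cite{CL}]\label{CLt}
Let $h$ satisfy \eqref{h}, and let $0<\varrho\notin2\Gamma$. Then the solutions of \eqref{MF} are uniformly bounded. On a large ball of functions with zero average, the Leray-Schauder degree of
$$
w\mapsto w-\varrho\,G\Big(\frac{he^w}{\int_\Sigma he^wdv_g}\Big)
$$
equals $\sum_{8\pi n_j<\varrho}b_j$.
\end{teo}

\begin{proof}[Proof of Theorem \ref{deg}]
By Theorem \ref{comp} and homotopy invariance, $d_\beta=d_{\beta-\eps}$ for small $\eps>0$. So we may assume $\beta\notin\Gamma$.

For a suitable $b$, condition \eqref{adm} holds for all convex combinations of $V$ and $1$, and for all constants $t\in(0,1]$. By Proposition \ref{main}, the solutions of energy $\beta$ for all these potentials satisfy
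\begin{equation}\label{oscb}
\osc_\Sigma u^2\le C .
\end{equation}
As long as the integral of the potential stays away from $0$, this bounds $u$ from above. It also bounds $u$ from below, since then $\beta=E(\Sigma)\le C(\min u)^2$ by Lemma \ref{basic}. Hence we may compute $d_\beta$ for $V\equiv t$, with $t>0$ as small as we wish.

Set $\gamma:=\sqrt{\beta/t}$. For a solution we have $M=t\,\ov u$, and therefore
$$
t(\min u)^2\le\beta=\int_\Sigma u\,d\mu\le t(\max u)^2 .
$$
Thus $\min u\le\gamma\le\max u$. By \eqref{oscb}, the function $w:=2\gamma(u-\gamma)$ is bounded independently of $t$.

We now write the map \eqref{T} in the variable $w$. The function $hue^{u^2}$ is a positive multiple of the probability density
$$
f_t(w):=c_t(w)\,h\Big(1+\frac w{2\gamma^2}\Big)e^{w+\frac{w^2}{4\gamma^2}},
$$
where $c_t(w)$ is a normalizing constant. With $G_tf:=(-\Delta_g+t)^{-1}(f-\ov f)$ and $f=f_t(w)$, we have
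$$
(-\Delta_g+t)^{-1}f=\frac1t+G_tf,\qquad\Big\|\frac1t+G_tf\Big\|_V^2=\frac1t+\int_\Sigma fG_tf\,dv_g .
$$
So $T$ is conjugate, by an affine change of variable, to
$$
T_t(w)=\frac{2\beta}t\left(\frac{1+tG_tf}{\sqrt{1+t\int_\Sigma fG_tf\,dv_g}}-1\right).
$$
As $t\to0$, this converges in $C^0(\Sigma)$, uniformly on bounded sets, to
$$
T_0(w):=2\beta\,Gf_0-\beta\int_\Sigma f_0\,Gf_0\,dv_g,\qquad f_0:=\frac{he^w}{\int_\Sigma he^wdv_g}.
$$

Let us multiply the constant term of $T_0$ by a parameter in $[0,1]$. Along this homotopy, if $w$ is a fixed point then $w-\ov w$ solves \eqref{MF} with $\varrho=2\beta$, and it determines $\ov w$. So the fixed points are bounded, by Theorem \ref{CLt}. When the parameter is $0$, the map takes values in the functions with zero average. By the reduction property, the degree of $I-T_0$ on a large ball is the one in Theorem \ref{CLt}. For small $t$ it coincides with the degree of $I-T_t$ on the same ball, which is $d_\beta$.

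Finally, if $j\ge1$ and $b_j\ne0$, the degree jumps at $4\pi n_j$. Hence the solutions with energy near this value cannot be uniformly bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{non}]
If solutions existed for $V\equiv t_n\to0$, the previous proof would produce a solution of \eqref{MF} with $\varrho=2\beta$. This is excluded by a known argument (cf.\ \cite{BaM}), which we recall. Put $s:=\frac\beta{4\pi}-1$. The stereographic projection from $p_1$ turns \eqref{MF} into
$$
-\Delta v=(1+|x|^2)^{2s-\alpha_1}e^v\quad\mbox{in }\R^2,
$$
with total mass $2\beta$. The Pohozaev identity reads $s=(2s-\alpha_1)\vartheta$, where $\vartheta\in(0,1)$ is the mean of $|x|^2/(1+|x|^2)$ with respect to the right-hand side. This is impossible when $s$ lies strictly between $0$ and $\alpha_1$.
\end{proof}

\section{Test Functions and Existence of Critical Points}\label{s6}

Here $\Sigma$ has positive genus and $\alpha_i\ge0$, so that $h$ and $V$ are bounded. By Theorem \ref{comp}, it is enough to solve \eqref{P} for a dense set of energies.

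\begin{prop}\label{dense}
Let $k\ge1$ and $4\pi k<\beta_1<\beta_2<4\pi(k+1)$. Then \eqref{P} has a solution for some $\beta\in[\beta_1,\beta_2]$.
\end{prop}

The topological construction is that of \cite{BDM}, expressed through moments as in \cite{BaM}. We combine it with Struwe's monotonicity trick \cite{Str2} and, as in \cite{DMMT}, with an approximation by exponents $q<2$.

Fix a smooth non-separating simple closed curve $\mathcal C\subset\Sigma\bs P$ and a continuous retraction $\Pi:\Sigma\to\mathcal C$. We identify $\mathcal C$ with the unit circle of $\C$. For a probability measure $\sigma$ on $\Sigma$, we define
$$
\mathcal M(\sigma):=\Big(\int\Pi\,d\sigma,\int\Pi^2d\sigma,\ldots,\int\Pi^kd\sigma\Big)\in\C^k .
$$
If $\sigma$ has at most $k$ points in its support, then $\mathcal M(\sigma)\ne0$, by the Vandermonde determinant.

Let $\mathcal K$ be the compact space of probability measures supported on at most $k$ points of $\mathcal C$. By Carath\'eodory's theorem on trigonometric moments (\cite{GS}, Chapter 4), $\mathcal M$ maps $\mathcal K$ homeomorphically onto the boundary of a convex body with $0$ in its interior. We can therefore regard $\mathcal K$ as the boundary of a closed ball $\mathbb B$. The map $\mathcal M:\mathcal K\to\C^k\bs\{0\}$ is essential, that is, not homotopic to a constant. We set
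$$
X_\beta:=\{u\in H^1(\Sigma):u\ge0,\ \|u\|_V^2\le\beta\},\qquad F_q(u):=\int_\Sigma he^{|u|^q}dv_g,
$$
and we write $\mathcal M(u)$ for $\mathcal M\big(e^{u^2}H/F_2(u)\big)$.

\begin{lemma}\label{link}
There is $C_1$ such that $F_q(u)\le C_1$ for all $q\in[\frac32,2]$ and all $u\in X_{\beta_2}$ with $\mathcal M(u)=0$.
\end{lemma}
\begin{proof}
Since $F_q\le eF_2$, we may take $q=2$. Suppose $u_n\in X_{\beta_2}$ and $F_2(u_n)\to+\infty$. We may assume that $u_n\rightharpoonup u$ and that $|\nabla u_n|^2dv_g$ converges weakly to a measure. This measure has at most $k$ atoms of mass at least $4\pi$.

Near any other point we can find a cut-off function $\eta$ with $\limsup_n\|\nabla(\eta(u_n-u))\|_2^2<4\pi$. Moser's inequality and the estimate $u_n^2\le(1+\eps)(u_n-u)^2+C_\eps u^2$ show that $e^{u_n^2}$ is bounded in $L^1$ near that point. So every limit of $e^{u_n^2}H/F_2(u_n)$ is supported on at most $k$ points. Hence $\mathcal M(u_n)\neq0$ for large $n$.
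\end{proof}

\begin{lemma}\label{test}
There is a continuous map $\mathcal K\ni\sigma\mapsto u_\sigma\in X_{\beta_1}$, bounded in $L^\infty$, such that $F_2(u_\sigma)\ge C_1+1$ and $\sigma\mapsto\mathcal M(u_\sigma)$ is essential in $\C^k\bs\{0\}$.
\end{lemma}
\begin{proof}
Choose $\kappa>1$ with $4\pi k\kappa^2<\beta_1$. For small $\eps>0$, define
$$
\ph_\sigma(x):=\log\int\frac{1+(\diam\Sigma)^2}{\eps^2+d(x,y)^2}\,d\sigma(y),\qquad u_\sigma:=\frac{\kappa\,\ph_\sigma}{\sqrt{2|\log\eps|}} .
$$
Let $d_\sigma$ denote the distance from the support of $\sigma$. Then
$$
0\le\ph_\sigma\le C-2\log d_\sigma,\qquad|\nabla\ph_\sigma|\le\min\{\eps^{-1},2d_\sigma^{-1}\}.
$$
Thus $\|\ph_\sigma\|_V^2\le8\pi k|\log\eps|+C$, and $u_\sigma\in X_{\beta_1}$ for small $\eps$.

Some atom $y$ of $\sigma$ has mass at least $1/k$, and $u_\sigma^2\ge2\kappa^2|\log\eps|-C$ on $B_\eps(y)$. Hence $F_2(u_\sigma)\ge c\eps^{2-2\kappa^2}\to+\infty$. On the other hand, $u_\sigma\to0$ uniformly on $\{d_\sigma\ge r\}$, for each $r>0$.

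It follows that $\mathcal M(u_\sigma)=\mathcal M(\sigma')+o(1)$, uniformly in $\sigma$, for some probability measure $\sigma'$ carried by the support of $\sigma$. So the segment from $\mathcal M(u_\sigma)$ to $\mathcal M(\sigma)$ stays close to the compact set $\mathcal M(\mathcal K)$, and it avoids $0$. This gives the required homotopy.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dense}]
\emph{Step 1: the min-max value.}
Let $q<2$ be close to $2$, so that $F_q(u_\sigma)>C_1$ for all $\sigma\in\mathcal K$. For $\beta\in[\beta_1,\beta_2]$, let $\Phi_\beta$ be the set of continuous maps $\phi:\mathbb B\to X_\beta$ such that $F_q\circ\phi>C_1$ on $\mathcal K$ and $\mathcal M\circ\phi|_{\mathcal K}$ is essential in $\C^k\bs\{0\}$. We define
$$
c_q(\beta):=\sup_{\phi\in\Phi_\beta}\,\min_{\mathbb B}F_q\circ\phi .
$$
For every $\phi\in\Phi_\beta$ the map $\mathcal M\circ\phi$ vanishes somewhere, so Lemma \ref{link} gives $c_q\le C_1$. Joining the functions $u_\sigma$ by segments to a small positive constant, we obtain an element of $\Phi_{\beta_1}$. It shows that
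\begin{equation}\label{clow}
c_q(\beta)\ge H(\Sigma)+c_0,
\end{equation}
with $c_0>0$ independent of $q$. Since $c_q$ is nondecreasing, it is differentiable at some $\beta_q\in(\beta_1,\beta_2)$ with $c_q'(\beta_q)\le2C_1/(\beta_2-\beta_1)$.

\medskip\noindent\emph{Step 2: a solution with $q<2$.}
Write $\beta=\beta_q$, and let $\av{\cdot,\cdot}$ be the scalar product of $\|\cdot\|_V$. The functional $F_q$ is convex and of class $C^1$. Since $q<2$, both $F_q$ and its gradient $\nabla F_q$ are continuous from the weak to the strong topology along sequences. For $0\neq u\in X_\beta$, the maximum principle gives
$$
\Theta(u):=\sqrt\beta\,\frac{\nabla F_q(u)}{\|\nabla F_q(u)\|_V}\in X_\beta .
$$
By convexity,
\begin{equation}\label{gain}
F_q(\Theta(u))-F_q(u)\ge\sqrt\beta\,\|\nabla F_q(u)\|_V-\av{\nabla F_q(u),u}\ge0,
\end{equation}
and $F_q\ge F_q(u)$ on the segment from $u$ to $\Theta(u)$.

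For small $\eps>0$, take $\phi\in\Phi_{\beta-\eps}$ with $\min F_q\circ\phi\ge c_q(\beta-\eps)-\eps$. By \eqref{clow}, $\phi$ does not vanish. By Lemma \ref{link}, the segments just considered give a homotopy on $\mathcal K$ along which $\mathcal M\ne0$. Hence $\Theta\circ\phi\in\Phi_\beta$, and there is $u_\eps\in\phi(\mathbb B)$ with
$$
c_q(\beta)-C\eps\le F_q(u_\eps)\le F_q(\Theta(u_\eps))\le c_q(\beta).
$$
Here $C$ is independent of $q$, provided $\eps$ is small enough depending on $q$. Since $\|u_\eps\|_V^2\le\beta-\eps$, estimate \eqref{gain} gives
$$
\|\nabla F_q(u_\eps)\|_V\le C,\qquad\sqrt\beta\,\|\nabla F_q(u_\eps)\|_V-\av{\nabla F_q(u_\eps),u_\eps}\le C\eps .
$$
Let $u_q\in X_\beta$ be a weak limit of $u_\eps$ as $\eps\to0$. Then $F_q(u_q)=c_q(\beta)$, so $u_q\ne0$. Moreover $u_q$ gives equality in the Cauchy-Schwarz inequality, which means $u_q=\Theta(u_q)$. Therefore $u_q$ solves \eqref{Pq}, with
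$$
\|u_q\|_V^2=\beta_q,\qquad\lambda_q=\frac{2\sqrt{\beta_q}}{\|\nabla F_q(u_q)\|_V}\ge c>0 .
$$

\medskip\noindent\emph{Step 3: the limit $q\to2$.}
Suppose that $\max u_q\to+\infty$ along a sequence $q\to2$. Since $\lambda_q\ge c$, Proposition \ref{SI} on the whole surface gives $\min u_q\to0$. By Lemma \ref{basic}, $u_q\to0$ in $L^1$. On the other hand,
$$
\int_\Sigma hu_q^qe^{u_q^q}dv_g=\frac{2\beta_q}{q\lambda_q}\le C .
$$
So $F_q(u_q)\to H(\Sigma)$ by Vitali's theorem, which contradicts \eqref{clow}.

Thus $u_q$ is uniformly bounded. By elliptic estimates, a subsequence converges in $C^0\cap H^1$ to a solution of \eqref{P} with energy in $[\beta_1,\beta_2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
If $\beta\le4\pi$, Theorem \ref{deg} gives $d_\beta=1$. If $\beta>4\pi$, Proposition \ref{dense} provides solutions with energies $\beta_n\nearrow\beta$. By Theorem \ref{comp}, a subsequence converges to a solution of energy $\beta$.
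\end{proof}

\appendix
\section{A Pohozaev-type Identity for Disks}

We prove Lemma \ref{poho} by symmetrizing the Green's kernel, a device used for instance in \cite{SS}. It requires no pointwise bound on $\nabla u$.

\begin{proof}[Proof of Lemma \ref{poho}]
We work in the chart and write $H=\hat h\,dz$ and $\theta=\theta(y,R)$. Set $\zeta:=z_0$ if $a(y)\le R$, and $\zeta:=y$ otherwise. Let $\eta$ be a smooth cut-off function with $\eta=1$ on $D_R$, $\eta=0$ outside $D_{2R}$ and $|\nabla\eta|\le C/R$. We define
$$
X(z):=\eta(z)(z-\zeta).
$$
In both cases we have $|X|\le CR$, $|\nabla X|\le C$ and $|X|\le Cd(\cdot,P)$. Moreover
$$
\frac{\operatorname{div}(\hat hX)}{\hat h}=2\theta+O(R+S^{-1})\quad\mbox{on }D_R,\qquad\frac{\operatorname{div}(\hat hX)}{\hat h}=O(1)\quad\mbox{on }D_{2R}.
$$
Since $\nabla e^{u^q}=2\tau(u)e^{u^q}\nabla u$, integration by parts gives
\begin{equation}\label{A1}
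2\int X\cdot\nabla u\,d\mu=-2\theta\,\nu(D_R)+O\big(\nu(D_{2R}\bs D_R)+(R+S^{-1})\nu(\Sigma)\big).
\end{equation}
There is no boundary term at $z_0$, because $u$ is continuous and $|\hat hX|=o(|z-z_0|^{-1})$.

Next we insert \eqref{green} in the left-hand side. By \eqref{pot}, $|X||\nabla G(Vu)|\le CMR^\delta$. In the chart, $G(z,z')+\frac1{2\pi}\log|z-z'|$ is smooth. Exchanging the roles of $z$ and $z'$, we obtain
\begin{equation}\label{A2}
2\int X\cdot\nabla u\,d\mu=-\frac1{2\pi}\iint_{D_{r_0}\times D_{r_0}}Q(z,z')\,d\mu(z)\,d\mu(z')+O(M^2R^\delta),
\end{equation}
where
$$
Q(z,z'):=\frac{(X(z)-X(z'))\cdot(z-z')}{|z-z'|^2}.
$$
The kernel $Q$ is bounded, and it equals $1$ on $D_R\times D_R$. It vanishes if both points lie outside $D_{2R}$, and it is $O(S^{-1})$ if one of them lies outside $D_{SR}$. So the double integral in \eqref{A2} equals
$$
\mu(D_R)^2+O\big(\mu(D_{2R})\,\mu(D_{SR}\bs D_R)+S^{-1}M^2\big).
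$$
Comparing \eqref{A1} and \eqref{A2}, we get the conclusion.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BDM} D. Bartolucci, F. De Marchis, A. Malchiodi, Supercritical conformal metrics on surfaces with conical singularities, \emph{Int. Math. Res. Not.} (2011), 5625--5643.

\bibitem{BaM} D. Bartolucci, A. Malchiodi, An improved geometric inequality via vanishing moments, with applications to singular Liouville equations, \emph{Comm. Math. Phys.} 322 (2013), 415--452.

\bibitem{BT} D. Bartolucci, G. Tarantello, Liouville type equations with singular data and their applications to periodic multivortices for the electroweak theory, \emph{Comm. Math. Phys.} 229 (2002), 3--47.

\bibitem{BLS} H. Brezis, Y. Y. Li, I. Shafrir, A sup + inf inequality for some nonlinear elliptic equations involving exponential nonlinearities, \emph{J. Funct. Anal.} 115 (1993), 344--358.

\bibitem{BM} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, \emph{Comm. Partial Differential Equations} 16 (1991), 1223--1253.

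\bibitem{CC} L. Carleson, S.-Y. A. Chang, On the existence of an extremal function for an inequality of J. Moser, \emph{Bull. Sci. Math.} 110 (1986), 113--127.

\bibitem{CL} C.-C. Chen, C.-S. Lin, Mean field equation of Liouville type with singular data: topological degree, \emph{Comm. Pure Appl. Math.} 68 (2015), 887--947.

\bibitem{ChLi} Z. Chen, H. Li, Critical points of the Moser-Trudinger functional on conical singular surfaces, I: compactness, preprint.

\bibitem{CR} G. Csat\'o, P. Roy, Extremal functions for the singular Moser-Trudinger inequality in 2 dimensions, \emph{Calc. Var. Partial Differential Equations} 54 (2015), 2341--2366.

\bibitem{DMMT} F. De Marchis, A. Malchiodi, L. Martinazzi, P.-D. Thizy, Critical points of the Moser-Trudinger functional on closed surfaces, \emph{Invent. Math.} 230 (2022), 1165--1248.

\bibitem{OSM} J. F. de Oliveira, M. de Souza, E. Medeiros, Maximizers for the singular Trudinger-Moser functional beyond the critical regime, arXiv:2606.13937.

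\bibitem{Dru} O. Druet, Multibumps analysis in dimension 2: quantification of blow-up levels, \emph{Duke Math. J.} 132 (2006), 217--269.

\bibitem{DT} O. Druet, P.-D. Thizy, Multi-bump analysis for Trudinger-Moser nonlinearities. I. Quantification and location of concentration points, \emph{J. Eur. Math. Soc.} 22 (2020), 4025--4096.

\bibitem{Flu} M. Flucher, Extremal functions for the Trudinger-Moser inequality in 2 dimensions, \emph{Comment. Math. Helv.} 67 (1992), 471--497.

\bibitem{GS} U. Grenander, G. Szeg\H{o}, \emph{Toeplitz Forms and Their Applications}, University of California Press, 1958.

\bibitem{IM} S. Iula, G. Mancini, Extremal functions for singular Moser-Trudinger embeddings, \emph{Nonlinear Anal.} 156 (2017), 215--248.

\bibitem{KL} T.-J. Kuo, C.-S. Lin, Estimates of the mean field equations with integer singular sources: non-simple blowup, \emph{J. Differential Geom.} 103 (2016), 377--424.

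\bibitem{LW} C.-S. Lin, C.-L. Wang, Elliptic functions, Green functions and the mean field equations on tori, \emph{Ann. of Math.} 172 (2010), 911--954.

\bibitem{MM} A. Malchiodi, L. Martinazzi, Critical points of the Moser-Trudinger functional on a disk, \emph{J. Eur. Math. Soc.} 16 (2014), 893--908.

\bibitem{MMT} A. Malchiodi, L. Martinazzi, P.-D. Thizy, Critical points of arbitrary energy for the Trudinger-Moser embedding in planar domains, \emph{Adv. Math.} 442 (2024).

\bibitem{ManM} G. Mancini, L. Martinazzi, The Moser-Trudinger inequality and its extremals on a disk via energy estimates, \emph{Calc. Var. Partial Differential Equations} 56 (2017), no. 94.

\bibitem{Mos} J. Moser, A sharp form of an inequality by N. Trudinger, \emph{Indiana Univ. Math. J.} 20 (1971), 1077--1092.

\bibitem{PT} J. Prajapat, G. Tarantello, On a class of elliptic problems in $\R^2$: symmetry and uniqueness results, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 131 (2001), 967--985.

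\bibitem{SS} T. Senba, T. Suzuki, Chemotactic collapse in a parabolic-elliptic system of mathematical biology, \emph{Adv. Differential Equations} 6 (2001), 21--50.

\bibitem{Str} M. Struwe, Critical points of embeddings of $H^{1,n}_0$ into Orlicz spaces, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 5 (1988), 425--464.

\bibitem{Str2} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, \emph{Acta Math.} 160 (1988), 19--64.

\bibitem{Tro} M. Troyanov, Prescribing curvature on compact surfaces with conical singularities, \emph{Trans. Amer. Math. Soc.} 324 (1991), 793--821.

\bibitem{Tru} N. S. Trudinger, On imbeddings into Orlicz spaces and some applications, \emph{J. Math. Mech.} 17 (1967), 473--483.

\end{thebibliography}
\end{document}
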